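\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Cl}{\mathfrak{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Universality of Problem of Absolute Stability of Desynchronized Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kozyakin proved that no set lying between the absolutely exponentially stable
and the absolutely stable classes of $M$ matrices of order $N$ is
semialgebraic. We show that these sets are universal. For $M\ge2$, $N\ge90$
and $k\le10^{-4}MN^2$, the bounded $k$-dimensional affine sections of the set
of absolutely stable classes are exactly the bounded $F_\sigma$-sets.
Moreover, every bounded open subset of $\R^k$ is the projection, with interval
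fibres, of a $(k+1)$-dimensional section of any of Kozyakin's sets. For
systems in which one scalar component is updated at a time, absolute stability
is not semialgebraic from dimension three on. In higher dimensions it has
arbitrary compact sections and is undecidable.
\end{abstract}

\section{Introduction}

When the components of a control system are updated at uncoordinated instants,
stability has to be guaranteed for every order of the updates. For linear
systems this leads to the question whether all products of several given
matrices stay bounded, or tend to zero. Kozyakin \cite{K90} showed that
neither property can be expressed by finitely many polynomial inequalities,
and later \cite{K03} that neither is definable in an o-minimal structure.
Blondel and Tsitsiklis \cite{BT} proved that boundedness of the products of
two rational matrices is undecidable. Blondel and Canterini \cite{BC} proved
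this for matrices of fixed order, and the result has recently been carried
over to continuous time \cite{SLL}.

These theorems exclude criteria of particular kinds, but they do not tell what
a stability region can look like. In this paper it is shown that the region of
absolute stability of a system depending affinely on parameters can be any
bounded set of type $F_\sigma$, with the order of the system independent of
the set. For exponential stability we obtain an analogue of Mn\"ev's
universality theorem \cite{Mnev}, with arbitrary open sets in place of
semialgebraic ones. We also treat systems with componentwise updating, from
which the problem originated.

\section{Statement of Problem}

Let $\Cl=\{A_1,\ldots,A_M\}$ be a class of real matrices of order $N$, regarded
as a point of the space $\MM(M,N)=\R^{MN^2}$. It defines the system
\[
x(n)=A(n)x(n-1),\qquad A(n)\in\Cl\quad(n=1,2,\ldots).
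\]
The class is called \emph{absolutely stable} if all products
$A(n)\cdots A(1)$ are bounded in norm by one constant $c$. It is called
\emph{absolutely exponentially stable} if they are bounded by $cq^n$ with
$q<1$. As in \cite{K90}, the sets of such classes are denoted by $S(M,N)$ and
$E(M,N)$. A set $U$ will be called \emph{intermediate} if
\[
E(M,N)\subseteq U\subseteq S(M,N).
\]
The set of regularly stable classes considered in \cite{K90} is an example.
The main theorem of \cite{K90} says that for $M,N\ge2$ no intermediate set is
semialgebraic.

A \emph{section} of a set $Z\subseteq\R^L$ is a set $\Phi^{-1}(Z)$, where
$\Phi:\R^k\to\R^L$ is an injective affine map. The section is \emph{rational}
if $\Phi$ has rational coefficients. The set $E(M,N)$ is open \cite{K90}. The
set $S(M,N)$ is of type $F_\sigma$, that is, a countable union of closed sets,
one for each integer $c$. Sections inherit these properties. Are the sections
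subject to any further restrictions?

\section{Main Result}

\begin{theorem}\label{T1}
Let $M\ge2$, $N\ge90$ and $1\le k\le10^{-4}MN^2$.
\begin{itemize}
\item[\rm a)] A bounded set $F\subset\R^k$ is a section of $S(M,N)$ if and only
if it is of type $F_\sigma$.
\item[\rm b)] Every compact set $K\subset\R^k$ is a section of the boundary of
every intermediate set.
\item[\rm c)] For every bounded open set $O\subset\R^k$ there are an injective
affine map $\Psi:\R^{k+1}\to\MM(M,N)$ and a continuous function
$\gamma:O\to(0,1)$ such that, for every intermediate set $U$,
\[
\{(t,s):t\in O,\ 0<s<\gamma(t)\}\subseteq\Psi^{-1}(U)\subseteq
\{(t,s):t\in O,\ 0<s\le\gamma(t)\}.
\]
In particular, $\Psi^{-1}(U)$ projects onto $O$ and is homotopy equivalent to
$O$, and $\Psi^{-1}(E(M,N))$ is homeomorphic to $O\times\R$.
\end{itemize}
\end{theorem}

All proofs are collected in the Appendix.

The dimension of a section cannot exceed $MN^2$, so the range of $k$ is
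optimal up to the constant factor. For example, there is a straight line of
pairs of matrices of order $90$ on which absolute stability holds exactly at
the rational points of $[0,1]$. There is another on which it holds exactly on
a prescribed Cantor set.

In Theorem~\ref{T1} the given set is stored in the digits of one real number.
Rational sections also admit a complete description. Call $F\subseteq\R^k$
\emph{effectively $F_\sigma$} if $F=\bigcup_jF_j$, where each
$\R^k\setminus F_j$ is the union of a list of open balls with rational centres
and radii, and the lists are recursively enumerable uniformly in $j$.

\begin{theorem}\label{T2}
There is an absolute constant $C$ with the following property. For $M\ge2$,
$N\ge C$ and $1\le k\le MN^2/C^2$, a bounded set $F\subset\R^k$ is a rational
section of $S(M,N)$ if and only if it is effectively $F_\sigma$. For these $M$
and $N$, absolute stability of rational classes is a $\Sigma^0_2$-complete
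problem.
\end{theorem}

Thus the problem studied in \cite{BT,BC} remains undecidable even with an
oracle for the halting problem. A weaker form of universality holds in the
whole range of Kozyakin's theorem.

\begin{theorem}\label{T3}
Let $M,N\ge2$. There is a family of classes $\Cl(x,s)\in\MM(M,N)$, with entries
rational in $x$ and $s$, such that for every intermediate set $U$ and every
$x\ge0$,
\[
x\text{ is an integer}\iff\Cl(x,s)\in U\text{ for all sufficiently small }s>0.
\]
\end{theorem}

Hence the integers are first-order definable in $(\R,+,\cdot,U)$. It follows
that every Borel subset of every $\R^k$ is definable there with parameters
\cite[Exercise 37.6]{Kechris}. In particular, $U$ is not definable in an
o-minimal expansion of the real field.

\section{Addendum}

The original model of a desynchronized system is much more special than the
one considered above. It is given by a single matrix $A=(a_{ij})$ of order
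$N$, and at each step one arbitrarily chosen component is updated:
\begin{equation}\label{E:async}
x_i\leftarrow a_{i1}x_1+\cdots+a_{iN}x_N.
\end{equation}
Denote by $S_0(N)\subset\R^{N^2}$ the set of matrices $A$ for which the class
of the $N$ maps \eqref{E:async} is absolutely stable. Semialgebraic criteria
are stated in \cite{K90} for $N=2$ and for positive matrices. The criterion of
convergence is also semialgebraic if the updates may use outdated values
\cite{CM}. For the system \eqref{E:async} in general the situation is
different.

\begin{theorem}\label{T4}
{\rm a)} For $N\ge3$ the set $S_0(N)$ is not semialgebraic.

{\rm b)} For $N\ge400\sqrt k$ every compact subset of $\R^k$ is a section of
$S_0(N)$.

{\rm c)} For every sufficiently large fixed $N$, no algorithm decides whether
a rational matrix belongs to $S_0(N)$.
\end{theorem}

One natural question is not answered here: is every bounded open set itself a
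section of some $E(M,N)$? Our proof of Theorem~\ref{T1}c) needs the auxiliary
parameter $s$. No attempt has been made to optimize the numerical constants.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Below, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the maximum norm or the
induced operator norm, and $I=[-1,1]^k$. For a word $w=a_1\ldots a_n$, possibly
empty, we write $|w|=n$ and $B_w=B_{a_n}\cdots B_{a_1}$. A polynomial is
\emph{dyadic} if its coefficients lie in $\mathbb Z[1/2]$. A class is
\emph{strongly unstable} if some product of its matrices has an eigenvalue of
modulus greater than $1$. Such classes form an open set disjoint from
$S(M,N)$. Adding zero matrices, or zero rows and columns, affects none of the
stability properties.

\medskip
1. \emph{Proof of Theorem~\ref{T1}.} The plan is as follows. A word is read as
a program evaluating a polynomial in the parameters $t$. The digits of a real
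number list the admissible programs, and a matrix of rank one turns the sign
of the result into growth or decay.

Several of the devices are borrowed. Matrices of rank one play this role in
\cite{K90,BT}, and Lemma~\ref{L3} is a variant of the reduction to two matrices
in \cite{BT}. The use of a damping of higher order in a small parameter comes
from \cite{K90}. Storing an infinite list in a real constant is standard in
analog computation \cite{SS}.

\begin{lemma}\label{L1}
Let $M,r\ge1$, $k\le Mr^2$ and $d=r+5$. There are an alphabet $\Sigma$ of $M+8$
letters, an injective affine family $(B_a(t))_{a\in\Sigma}$, $t\in\R^k$, of
matrices of order $d$, a row $l$, numbers $\lambda,\theta\in(0,1/2]$, and
positive integers $\ell(P)$, defined for dyadic polynomials $P(t)$ and
satisfying $\ell(P+2^{-i})\le\ell(P)+i+4$, with the following property.

Let $P_1,P_2,\ldots$ be dyadic polynomials, and let the integers $n_i$ satisfy
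\begin{equation}\label{E:gap}
n_0=0,\qquad n_i\ge1.01\,n_{i-1}+1+\ell(P_i).
\end{equation}
Then there are a column $v$ and words $w_i$ of length $n_i$ such that the
polynomials $f_w$ defined by
\[
\varphi_w(t):=lB_w(t)v=\theta\lambda^{|w|}f_w(t)
\]
satisfy
\begin{equation}\label{E:f}
P_i-2^{-n_i}\le f_{w_i}\le P_i\ \text{ on }\R^k,\qquad
f_w\le-1\ \text{ on }I\ \text{ for all other words }w.
\end{equation}
Moreover, the first coordinate of $B_wv$ equals $\lambda^{|w|}$, and on $I$ we
have $\|B_a\|\le1/2$ and $|\varphi_w|\le1/2$.
\end{lemma}

\begin{proof}
Place the variables $t_1,\ldots,t_k$ in distinct entries of matrices
$T_1,\ldots,T_M$ of order $r$, and fill the other entries with zeros. Consider
a machine with state $(u,z,p)\in\R\times\R\times\R^r$, initially $(1,0,0)$, and
with the $M+6$ linear instructions
\begin{gather*}
z\leftarrow0,\qquad z\leftarrow z+p_1,\qquad p\leftarrow ue_1,\qquad
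p\leftarrow p_1e_1,\\
p\leftarrow-p/2,\qquad p\leftarrow\text{cyclic shift of }p,\qquad
p\leftarrow T_mp\quad(1\le m\le M).
\end{gather*}
By shifting, applying $T_m$, shifting again and keeping the first coordinate,
we can multiply $p=p_1e_1$ by any variable. Every dyadic rational is a finite
sum of powers of $-1/2$, repetitions allowed. So for every dyadic $P$ there is
a \emph{program}, beginning with $z\leftarrow0$, which produces $z=P(t)$ from
any state with $u=1$. Let $\ell(P)$ be the least length of such a program.
Adding $2^{-i}$ takes at most $i+4$ further instructions.

Let $\Sigma=\{0,1,\ldots,M+7\}$. The letters $0$ and $1$ leave the machine
unchanged, and the other letters denote the instructions. Put
$G=\max(r,M+8)$ and $g=(4G)^{50}$. The value $z_w$ produced by a word $w$
satisfies $|z_w|\le G^{|w|}$ on $I$.

Define an infinite word $d_1d_2\ldots$ as follows. A shortest program for $P_i$
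ends at position $n_i$, the letter $1$ stands at position $n_i+1$, and all
remaining letters are $0$. By \eqref{E:gap} this is possible, and the letter at
position $n_i+1$ is followed by at least $n_i/100$ zeros. Put
$w_i=d_1\ldots d_{n_i}$ and $\omega=\sum_jd_jg^{-j}$. For $w=a_1\ldots a_n$ set
\[
h_w=g^{n+1}\omega-\sum_{j=1}^na_jg^{n+1-j}-1,\qquad f_w=z_w-8G^nh_w^2.
\]
The number $h_w$ is the sum of an integer and of the tail
$\sum_{j\ge1}d_{n+1+j}g^{-j}\in[0,1/2]$. The integer vanishes exactly when
$a_1\ldots a_n1=d_1\ldots d_{n+1}$, that is, when $w$ is one of the $w_i$. In
that case $z_w=P_i$ and
\[
8G^nh_w^2\le2G^ng^{-n/50}=2\cdot4^{-n}\le2^{-n}.
\]
Otherwise $|h_w|\ge1/2$, and $f_w\le G^n-2G^n\le-1$ on $I$. This proves
\eqref{E:f}.

Since $h_{wa}=g(h_w+1-a)-1$, appending a letter $a$ multiplies the vector
\[
(u,\ z,\ p,\ G^n,\ G^nh_w,\ G^nh_w^2)\in\R^d
\]
by a matrix which is affine in $t$ and independent of $\omega$. Let $B_a$ be
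this matrix multiplied by $\lambda$. Let $v$ be the vector of the empty word,
and let $l$ be $\theta$ times the row that extracts $f_w$. As
$|h_\emptyset|\le g$, the required bounds hold for small $\lambda$ and $\theta$
independent of $\omega$.
\end{proof}

\begin{lemma}\label{L2}
Let a class consist of matrices $A_a$ $(a\in\Sigma)$ and of a matrix
$A_*=\xi\eta$, where $\xi$ is a column and $\eta$ is a row. Put
$W_w=\eta A_w\xi$. If $|W_w|>1$ for some $w$, the class is strongly unstable.
If $\{A_a\}$ is absolutely stable and all $|W_w|\le1$, the class is absolutely
stable. If $\{A_a\}$ is absolutely exponentially stable and all $|W_w|<1$, the
class is absolutely exponentially stable.
\end{lemma}

\begin{proof}
The first assertion follows from $A_*A_w\xi=W_w\xi$. A product containing $A_*$
equals $A_{w'}\xi\eta A_{w''}$ times the numbers $W_w$, where $w$ runs over the
words between consecutive occurrences of $A_*$. This gives the second
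assertion. In the third case $W_w$ decays exponentially in $|w|$. Hence
$|W_w|\le q^{|w|+1}$ for some $q<1$ and all $w$, and the same formula applies.
\end{proof}

\begin{lemma}\label{L3}
Let $M\ge2$, and let $C_1,\ldots,C_{M+J},D$ be matrices of order $n$. There is a
class in $\MM(M,(J+2)n)$, depending affinely and injectively on these
matrices, which is absolutely (exponentially) stable if and only if
$\{C_1D,\ldots,C_{M+J}D\}$ is. Every eigenvalue of a product of the $C_jD$ is
an eigenvalue of a product from this class.
\end{lemma}

\begin{proof}
Take a graph on the vertices $0,\ldots,J+1$ with the following coloured and
labelled edges:
\begin{itemize}
\item $0\to1$ of colour $1$ with label $D$;
\item for $1\le j\le J$, the edge $j\to j+1$ of colour $1$ with label $\Id$, and
the edge $j\to0$ of colour $2$ with label $C_{M+j}$;
\item for $1\le m\le M$, the edge $J+1\to0$ of colour $m$ with label $C_m$.
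\end{itemize}
The block $(j',j)$ of the $m$th matrix of the class is the label of the edge
$j\to j'$ of colour $m$, or zero if there is no such edge. At most one edge of
each colour leaves a vertex. Therefore each block column of a product has at
most one nonzero block, and this block is the product of the labels along a
path. Every path meets the vertex $0$ at least once in $J+2$ steps, and the
loops at $0$ carry exactly the products of the $C_jD$. The assertions follow.
\end{proof}

We turn to the theorem. Put $r=\lfloor(N-79)/11\rfloor\ge1$. Then
$N\le11r+89\le100r$, so $k\le Mr^2$. In each part we construct $M+9$ matrices of
order at most $d+2=r+7$. Lemma~\ref{L3} converts them into $M$ matrices of order
at most $11r+77\le N-2$. After rescaling $t$, we may assume that the given set
lies in the ball $|t|\le1/2$. For $a\in\mathbb Z[1/2]^k$ and an integer $b\ge1$,
let $\mathcal B(a,b)$ be the ball $\{t:|bt-a|\le1\}$.

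\emph{Part a).} Necessity was noted in Section~2. Let $F=\bigcup_{j\ge1}F_j$
with $F_j$ closed. Apply Lemma~\ref{L1} to the list of all polynomials
\begin{equation}\label{E:lista}
-|bt-a|^2-2^{-j},\qquad\text{where }\
\mathcal B(a,b)\cap(F_1\cup\cdots\cup F_j)=\emptyset,
\end{equation}
choosing each $n_i$ not less than the corresponding $j$. If $t\in F_{j_0}$, then
$f_w(t)\le-2^{-j_0}$ for all $w$. If $t\notin F$, then for every $j$ we can take
$b$ large and $a$ close to $bt$. This gives a word $w$ with
$-3\cdot2^{-j}\le f_w(t)<0$.

On vectors $(x,y,\tau)\in\R\times\R^d\times\R$ define
\[
A_a=\diag(1,B_a(t),1),\qquad A_*(x,y,\tau)=(x+ly,\ (x+ly)v,\ \tau+y_1).
\]
On the subspace $y=xv$, which contains the image of $A_*$, the product
$A_*A_w$ acts by
\begin{equation}\label{E:block}
x\mapsto\bigl(1+\theta\lambda^{|w|}f_w(t)\bigr)x,\qquad
\tau\mapsto\tau+\lambda^{|w|}x.
\end{equation}
Let $t\in F_{j_0}$. Then $|x|$ does not increase, and the change of $\tau$ is at
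most $2^{j_0}/\theta$ times the decrease of $|x|$. So compositions of the maps
\eqref{E:block} are uniformly bounded. Since also $\|A_w\|\le1$, the class is
absolutely stable. Let $t\notin F$, and let $-1<f_w(t)<0$. Iterating
\eqref{E:block} from $x=1$, $\tau=0$, we get $\tau\to1/(\theta|f_w(t)|)$. These
limits are unbounded, so the class is not absolutely stable. It remains to
apply Lemma~\ref{L3} with $D=\Id$.

\emph{Part b).} Apply Lemma~\ref{L1} to all polynomials $1-|bt-a|^2$ with
$\mathcal B(a,b)\cap K=\emptyset$. Then, for every $t\in\R^k$,
\begin{equation}\label{E:K}
t\in K\iff\varphi_w(t)\le0\ \text{ for all }w.
\end{equation}
Take $A_a=\diag(1,B_a(t))$, $\xi=(1,v)$ and $\eta=(1,l)$, so that
$W_w=1+\varphi_w$, and apply Lemmas~\ref{L2} and~\ref{L3}. For $t\notin K$ the
resulting class is strongly unstable, so it lies outside the closure of $U$.
For $t\in K$ it is absolutely stable and has a product with eigenvalue $1$. Its
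multiples by $1-\delta$ belong to $E(M,N)$, while its multiples by $1+\delta$ do
not belong to $S(M,N)$ $(0<\delta<1)$. Hence it lies on the boundary of $U$.

\emph{Part c).} Let $\Delta(t)$ be the distance from $t$ to $\R^k\setminus O$.
There are dyadic polynomials $R_j$ such that
\[
4^{-j}\le R_j+\Delta\le3\cdot4^{-j}\ \text{ on }O,\qquad
R_j\ge0\ \text{ outside }O.
\]
Indeed, approximate $2\cdot4^{-j}-\Delta$ to within $4^{-j}/2$ on the ball
$|t|\le2$, and add a sufficiently high even power of $|t|$. On $O$ the sequence
$R_j$ decreases to $-\Delta$.

Choose a nondecreasing sequence $j(i)\to\infty$ with $\ell(R_{j(i)})\le i$ for
large $i$. Put $P_i=R_{j(i)}+2^{-i}$ and $n_i=\lceil1.02^{\,i}\rceil$. Fix $i_0$
so large that, for $i\ge i_0$, the inequality in \eqref{E:gap} holds and
\begin{equation}\label{E:large}
8n_{i-1}\ge7n_i,\qquad n_i\ge i+2,\qquad
(n_i+2)\lambda^{n_i}<\theta\,2^{-i-2}.
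\end{equation}
Apply Lemma~\ref{L1} to the polynomials $P_i$, $i\ge i_0$, keeping this
numbering. Set
\[
A_a=\diag(1-s^2,\,B_a(t),\,\lambda^6),\qquad\xi=(1,v,1),\qquad
\eta=(1-s^2,\,sl,\,-1).
\]
Each of the matrices $A_a$ and $\xi\eta$ has the form $CD$, where $C$ is affine
in $(t,s)$ and $D=\diag(1+s,\Id,1)$. Apply Lemma~\ref{L3}, and put
$s_0=\lambda^{4n_{i_0-1}}$. Append to the first matrix a Jordan block of order
$2$ with eigenvalue $2s/s_0-1$, and to the other matrices a zero block. This
defines $\Psi$.

The Jordan block excludes absolute stability unless $0<s<s_0$, and in that
interval its powers decay exponentially. So let $0<s<s_0$. For $|w|=n$ we have
\[
W_w(t,s)=(1-s^2)^{n+1}+s\varphi_w(t)-\lambda^{6n}.
\]
Put $J_i=[\lambda^{4n_i},\lambda^{2n_i}]$. By \eqref{E:large}, consecutive
intervals $J_i$ overlap, and those with $i\ge i_0$ cover $(0,s_0]$. We claim
that
\begin{equation}\label{E:window}
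P_i(t)\ge2^{-i-1}\ \text{ and }\ s\in J_i\quad\Longrightarrow\quad
W_{w_i}(t,s)>1.
\end{equation}
Indeed, in this case $f_{w_i}(t)\ge2^{-i-2}$, and with $n=n_i$ we obtain
\[
W_{w_i}-1\ge s\theta\lambda^n2^{-i-2}-(n+1)s^2-\lambda^{6n}
\ge s\lambda^n\bigl(\theta2^{-i-2}-(n+2)\lambda^n\bigr)>0.
\]
If $t\notin O$, then $P_i(t)\ge2^{-i}$ for all $i$. So the class is strongly
unstable for every $s\in(0,s_0)$.

Now let $t\in O$. The class $\{A_a\}$ is absolutely exponentially stable, and
all $W_w>-1$. Moreover, $W_w<1$ whenever $\varphi_w(t)\le0$. Since
$P_i(t)\to-\Delta(t)<0$, only finitely many words have $\varphi_w(t)>0$, and for
them $W_w<1$ when $s$ is small. Let $\gamma(t)$ be the infimum of those
$s\in(0,s_0)$ for which some $W_w(t,s)\ge1$, with $\gamma(t)=s_0$ if there are
none. Then $\gamma(t)>0$, and $\Psi(t,s)\in E(M,N)$ for $0<s<\gamma(t)$.

Let us show that the class is strongly unstable at every
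$s'\in(\gamma(t),s_0)$. Choose $s<s'$ and $w$ with $W_w(t,s)\ge1$. Then
$s\varphi_w(t)\ge\lambda^{6n}$, where $n=|w|$. Hence $w=w_i$ for some $i$, and
$P_i(t)>0$. There are two cases.

If $s'>\lambda^{4n_{i-1}}$, then $i>i_0$ and $s'\in J_{i'}$ for some $i'$ with
$i_0\le i'<i$. Since $P_{i'}(t)\ge P_i(t)+2^{-i'-1}$, implication
\eqref{E:window} applies.

If $s'\le\lambda^{4n_{i-1}}$, then $s'^2\le\lambda^{7n}$. On $[s,s']$ the
derivative of $W_w(t,\cdot)$ is at least
\[
\varphi_w(t)-2(n+1)s'\ge\bigl(\lambda^{6n}-2(n+1)\lambda^{7n}\bigr)/s'>0,
\]
so $W_w(t,s')>1$.

Both inclusions are proved. Since $E(M,N)$ is open, its preimage equals the
smaller of the two sets, and $\gamma$ is lower semicontinuous. Since strong
instability is an open condition, $\gamma$ is also upper semicontinuous. The
map $(t,s)\mapsto(t,s/\gamma(t))$ now gives the topological assertions.
Theorem~\ref{T1} is proved.

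\medskip
2. \emph{Proof of Theorem~\ref{T2}.} For a rational affine family, let $F_j$ be
the set of $t$ at which all entries of all products have modulus at most $j$.
Its complement is the union of a computable sequence of sets $\{|Q(t)|>j\}$,
where $Q$ is a rational polynomial. Inclusion of a rational ball in such a set
is decidable. Hence the section is effectively $F_\sigma$.

For the converse we use the Davis--Putnam--Robinson--Matiyasevich theorem in
the following form \cite{Mat}. There is an integer polynomial
$\mathcal D(e,h,\zeta_1,\ldots,\zeta_\nu)$ such that $h$ belongs to the $e$th
recursively enumerable set if and only if $\mathcal D(e,h,\zeta)=0$ for some
nonnegative integers $\zeta_1,\ldots,\zeta_\nu$. The representation of such
polynomials by matrix products is well known; see, for example, \cite{BHHKP}.

In \eqref{E:lista} keep only those triples $(j,a,b)$ for which, for every
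$j'\le j$, the ball $\mathcal B(a,b)$ lies in one of the listed balls of
$\R^k\setminus F_{j'}$. This list is recursively enumerable. For $t\notin F$ and
every $j$, it still contains the triples with $b$ large and $a$ close to $bt$.
Choose a program for each polynomial of the list, effectively. Read in base
$g$, these programs form a recursively enumerable set of integers; let $e$ be
its index.

Modify the machine of Lemma~\ref{L1}. Replace the letters $0$ and $1$ by $\nu$
letters, each of which increases one counter $\zeta_j$ by $1$. The counters
start from zero. Let $h_w$ be the integer whose digits in base $g$ are the
instructions occurring in $w$, and put
\[
f_w=z_w-2G^{|w|}\mathcal D(e,h_w,\zeta_w)^2.
\]
Each $f_w$ either is a polynomial of the list or is at most $-1$ on $I$, and
every polynomial of the list occurs. The letters act affinely on $(h,\zeta)$.
So they act linearly on the monomials in $(h,\zeta)$ of degree at most
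$2\deg\mathcal D$, multiplied by $G^{|w|}$. We obtain a representation
$lB_wv=\theta\lambda^{|w|}f_w$ with the same bounds as in Lemma~\ref{L1}. All
its data are rational and computable. It has order $r+O(1)$ and $M+O(1)$
letters, with absolute constants. The proof of Theorem~\ref{T1}a) now applies
and gives the required section in order $O(r)$.

Absolute stability of a rational class is a $\Sigma^0_2$ property by
definition. Given a recursively enumerable set, let $F_j=\emptyset$ if it has at
least $j$ elements, and $F_j=\{0\}\subset\R$ otherwise. The class constructed
above is absolutely stable at $t=0$ if and only if the set is finite.
Finiteness of recursively enumerable sets is $\Sigma^0_2$-complete.
Theorem~\ref{T2} is proved.

\medskip
3. \emph{Proof of Theorem~\ref{T3}.} It suffices to take $M=N=2$. Put
\[
A_1=\frac1{1+s}\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
A_*=\begin{pmatrix}a&b\\0&0\end{pmatrix},\qquad
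a=1-\frac{x(x+1)}2s^2-s^3,\quad b=s+xs^2.
\]
For the word of length $n$, Lemma~\ref{L2} has $W=(a+bn)/(1+s)^n$. Direct
calculation gives
\[
a+bn=1+ns+\binom n2s^2-\frac{(n-x)(n-x-1)}2s^2-s^3.
\]
If $x$ is an integer, then $(n-x)(n-x-1)\ge0$. For small $s>0$ we therefore
have $0<a+bn<(1+s)^n$ for all $n\ge0$, and the pair belongs to $E(2,2)$.
Otherwise $(n-x)(n-x-1)<0$ for $n=\lceil x\rceil$. Then $a+bn>(1+s)^n$ for small
$s>0$, and the pair is strongly unstable. Theorem~\ref{T3} is proved.

\medskip
4. \emph{Proof of Theorem~\ref{T4}a).} It suffices to take $N=3$. We adapt the
combination of a rotation and an oblique projection used in \cite{K90}. Let
$0<\psi<\pi/5$. Let $g_1,g_2$ be the reflections of the plane in the lines with
polar angles $0$ and $5\psi$. Let $p,h$ be the unit vectors with polar angles
$\psi$ and $2\psi$, and put $g_3u=(h\cdot u)p/\cos\psi$. Write
$g_i=\Id-v_if_i$, where $v_i$ is a unit column and $f_i$ is a row, both
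semialgebraic in $\cos\psi$. Define $A$ by $a_{ij}=\delta_{ij}-f_iv_j$.

Since $v_1,v_2$ are independent, $u=\sum_jx_jv_j$ and $z=x_3$ are coordinates in
$\R^3$. In them the three updates take the form
\[
(u,z)\mapsto(g_1u,z),\qquad(u,z)\mapsto(g_2u,z),\qquad
(u,z)\mapsto(g_3u,\,z-f_3u).
\]
If $\psi/\pi$ is irrational, the group generated by $g_1,g_2$ contains a dense
set of rotations. For one of them, say $g$, we have $h\cdot gp>\cos\psi$. Then
$g_3g$ has an eigenvalue greater than $1$, and $A\notin S_0(3)$.

Let $5\psi=\pi/n$ with $n\ge3$ odd. The group is then finite and does not
contain $-\Id$. The angle from $gp$ to $\pm h$ is congruent modulo $5\psi$ to
$\psi$ for rotations $g$, and to $3\psi$ for reflections. Consequently
$|h\cdot gp|\le\chi\cos\psi$ for all $g\ne\Id$, with some $\chi<1$. Compare the
states after two consecutive updates of $x_3$. Either they coincide, or $|u|$
is multiplied by at most $\chi$ and $z$ changes by $O(|u|)$. Hence
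$A\in S_0(3)$.

Thus the values of $\cos\psi$ for which $A\in S_0(3)$ form a countably infinite
set. Such a set is not semialgebraic, which proves part a).

\medskip
5. \emph{Proof of Theorem~\ref{T4}b),\,c)} rests on the following simulation.

\begin{lemma}\label{L4}
Let $B_a(t)$, $a\in\Sigma$, be matrices of order $d$, affine in $t$, with
$\|B_a\|\le1$ on $I$. Let $v$ be a column and $l$ a row, both of norm at most
$1$. Put $m=|\Sigma|+2$. There is a matrix $A(t)$ of order $N=2d+m(4d+8)$,
affine in $t$, such that:
\begin{itemize}
\item[\rm(i)] if $lB_w(t)v>0$ for some $w$, then $A(t)\notin S_0(N)$;
\item[\rm(ii)] if $t\in I$ and $lB_w(t)v\le0$ for all $w$, then
$A(t)\in S_0(N)$.
\end{itemize}
The matrix $A$ is obtained from $(B_a)$, $v$, $l$ by an injective rational
affine map depending only on $d$ and $m$.
\end{lemma}

\begin{proof}
All components will oscillate with nearly the same amplitude, and the
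computation will be carried by their small differences. Any unwanted order of
updates will reduce the amplitude.

\emph{Construction.} On vectors $\xi=(c,y)\in\R\times\R^d$, whose coordinates
are numbered $0,\ldots,d$, define linear maps $L_1,\ldots,L_m$ by
\[
\xi\mapsto(0,cv),\qquad\xi\mapsto(0,B_ay)\quad(a\in\Sigma),\qquad
\xi\mapsto(ly,0).
\]
Let $\alpha>0$ be a rational number, sufficiently small in terms of $d$ and
$m$, and let $\eps=\alpha^2$. The constants in $O(\cdot)$ depend only on $d$ and
$m$.

The components form two layers, $X$ and $Y$. The layer $X$ consists of
$x_j^\pm$, $1\le j\le d$. Denote their mean by $c$, and put
$y_j=(x_j^+-x_j^-)/2$ and $\xi=(c,y)$. The layer $Y$ consists of $m$ groups, one
for each $L_b$. A group contains the \emph{sources} $p,p',p_j^\pm$ and the
\emph{readers} $q,q',q_j^\pm$, $0\le j\le d$. In each group draw the arcs
\[
q\to p_j^\pm\to q',\quad p\to q_j^\pm\to p'\quad\text{of weight }2,\qquad
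q'\to p,\quad p'\to q\quad\text{of weight }1.
\]
For a reader $\rho$ put
\[
\Gamma(\rho)=\sum_{\pi\to\rho}\mathrm{wt}\cdot(\pi-c)
-\sum_{\rho\to\pi}\mathrm{wt}\cdot(\pi+c),
\]
where the sums run over the arcs at $\rho$ and $\mathrm{wt}$ is the weight of
the arc. The rows of $A$ for the group $b$ are given by the rules
\begin{align*}
p,\,p'&\leftarrow c,& p_j^\pm&\leftarrow c\pm\eps(L_b\xi)_j,\\
q&\leftarrow c+\alpha\Gamma(q)+2\alpha c,& q'&\leftarrow c+\alpha\Gamma(q'),
\end{align*}
\[
q_j^\pm\leftarrow c+\alpha\Gamma(q_j^\pm)
\pm\eps\bigl[\eps(L_b\xi)_j-(p_j^+-p_j^-)/2\bigr].
\]
Let $\bar Y$ be the mean of the layer $Y$, and let $\zeta_j$ be the sum of
$(q_j^+-q_j^-)/2$ over all groups. The remaining rows are
\[
x_j^\pm\leftarrow-\bar Y-\eps(\zeta_0\pm\zeta_j).
\]

\emph{Rounds.} A \emph{round} is a nonempty run of updates in $Y$ followed by a
nonempty run of updates in $X$. An initial run in $X$ has bounded effect, so it
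suffices to consider sequences of rounds, numbered $0,1,\ldots$. After each
round we multiply the whole state by $-1$, which does not affect norms. Let
$\xi_n=(c_n,y_n)$ be the value of $\xi$ at the start of round $n$. A round is
\emph{complete} if it updates every component.

Suppose that rounds $n-1$ and $n$ are complete. In round $n$, assign to a source
the time of its first update, and to a reader the time of its last update. An
arc is \emph{violated} if its head precedes its tail. Let $V$ be the total
weight of the violated arcs. Each group contains a directed cycle, so $V\ge m$.
Equality holds exactly when, in each group, one arc of weight $1$ is violated
and no other arc is. Call round $n$ \emph{proper} if rounds $n-1$ and $n$ are
complete and $V=m$.

Sources depend only on $X$, and readers depend only on $X$ and on the sources.
Apart from the terms containing $\eps$, a source equals $-c_{n-1}$ before its
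first update and $c_n$ after it. So an arc from a source to a reader
contributes $0$ to $\Gamma$ if it is not violated. An arc from a reader to a
source contributes $\mathrm{wt}\cdot(c_{n-1}-c_n)$ if it is not violated. In
both cases violation subtracts $\mathrm{wt}\cdot(c_n+c_{n-1})$. The arcs from
readers to sources have total weight $m(8d+9)$. Put
\[
\beta=\frac{\alpha}{m(4d+8)},\qquad\kappa=m(8d+8)\beta.
\]
If $t\in I$ and all components stay bounded by $2H$, summation gives
\begin{equation}\label{E:clock}
c_{n+1}=(1-\kappa)c_n+\kappa c_{n-1}-\beta(V-m)(c_n+c_{n-1})+O(\eps H).
\end{equation}

In a proper round the order in each group is one of
\[
q,\ \{p_j^\pm\},\ q',\ p,\ \{q_j^\pm\},\ p'\qquad\text{or}\qquad
p,\ \{q_j^\pm\},\ p',\ q,\ \{p_j^\pm\},\ q'.
\]
The square bracket in the rule for $q_j^\pm$ equals $0$ in the first case, and
$\eps(L_b(\xi_n+\xi_{n-1}))_j$ in the second. In both cases the terms with
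$\pm\eps$ cancel in $\Gamma(q)$,$\Gamma(q')$ and $\bar Y$, and $\Gamma(q_j^+)=\Gamma(q_j^-)$. Therefore, for all
$t$, a proper round obeys the exact recursion
\begin{equation}\label{E:ideal}
\xi_{n+1}=\bigl((1-\kappa)c_n+\kappa c_{n-1},\,0\bigr)
+\eps^3\sum_{b=1}^m\sigma_{b,n}L_b(\xi_n+\xi_{n-1}),\qquad
\sigma_{b,n}\in\{0,1\}.
\end{equation}
Conversely, every solution of \eqref{E:ideal} is realized by suitable orders of
updates and suitable initial values of $X$ and of the sources.

\emph{Proof of (i).} Start \eqref{E:ideal} from $\xi_0=\xi_1=(1,0)$. At every
second step switch on exactly one map $L_b$: first $(0,cv)$, then the letters
of $w$ in turn, and finally $(ly,0)$. Keep all other $\sigma_{b,n}$ equal to
zero, and repeat this cycle indefinitely. Then always $c_n\ge1$. The quantity
$c_n+\kappa c_{n-1}$ changes only at the end of a cycle, when it increases by at
least $2\eps^{3(|w|+2)}lB_wv$. The solution is unbounded.

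\emph{Proof of (ii).} We first show that every solution of \eqref{E:ideal}
satisfies
\begin{equation}\label{E:est}
|c_n|\le\max(|c_0|,|c_1|)+O(\eps^3)(\|y_0\|+\|y_1\|).
\end{equation}
Suppose that $y_0=y_1=0$ and $c_0,c_1\ge0$, and put $u_n=c_n+c_{n-1}$. By
induction on $n\ge1$,
\[
c_{n+1}\ge\kappa u_n/2,\qquad\|y_{n+1}\|\le m\eps^3u_n.
\]
Indeed, these inequalities for smaller indices give
\[
\|y_n\|+\|y_{n-1}\|\le m\eps^3(2/\kappa+4/\kappa^2)u_n\le u_n,
\]
and \eqref{E:ideal} then gives them for $n$. Thus all $c_n\ge0$, and each $y_n$
is a nonnegative combination of the vectors $B_wv$. Hence $ly_n\le0$ and
$c_{n+1}\le\max(c_n,c_{n-1})$. By linearity, for $y_0=y_1=0$ the number $c_n$ is
a combination of $c_0$ and $c_1$ with nonnegative coefficients whose sum is at
most $1$.

For general $y_0,y_1$, let $\tilde y_n$ be the solution with these initial
values of the recursion in which only the terms containing the $B_a$ are kept.
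Then $\sum_n\|\tilde y_n\|=O(\|y_0\|+\|y_1\|)$. The difference
$\xi_n-(0,\tilde y_n)$ solves \eqref{E:ideal} with additional inputs to the
coordinate $c$, of total modulus $O(\eps^3)(\|y_0\|+\|y_1\|)$. By the case just
treated, each input contributes at most its own modulus to any later $c_n$.
This proves \eqref{E:est}.

Now consider an arbitrary sequence of rounds. Each update writes $c$ or
$-\bar Y$, with an error of $O(\alpha)$ times the norm of the state. Induction
over the updates gives the following bound.
\begin{itemize}
\item[$(*)$] If the norm of the initial state and $|c_0|,\ldots,|c_n|$ are at
most $H$, then up to the end of round $n$ all components have modulus at most
$(1+O(\alpha))H\le2H$.
\end{itemize}
Let $H$ be $16$ times the norm of the initial state. Repeated use of $(*)$
gives $|c_0|,\ldots,|c_3|\le H/2$. Assume that $n\ge3$ and
$|c_0|,\ldots,|c_n|\le H$. By $(*)$ and induction, it is enough to prove that
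$|c_{n+1}|\le H$.

We claim that if $2\le j\le n$ and $|c_{j+1}|>(1-\beta)H$, then round $j$ is
proper. We may assume that $c_{j+1}>0$. By $(*)$, if the mean of a layer is
$(1+O(\alpha))H$, then so is each of its components. Every run updates at least
one component, so the mean of the layer read by that run is then also
$(1+O(\alpha))H$. Going backwards, we find that this value is taken by all
components of $X$ at the start of rounds $j+1,j,j-1$, and by all components of
$Y$ after the $Y$-runs of rounds $j,j-1,j-2$. A component omitted in a round
changes sign between two consecutive such moments. Hence rounds $j-1$ and $j$
are complete. If $V\ge m+1$, then \eqref{E:clock} gives
\[
c_{j+1}\le\bigl(1-2\beta+O(\alpha^2)\bigr)H\le(1-\beta)H,
\]
a contradiction. The claim is proved.

Let $j$ be the last index in $[2,n]$ whose round is not proper, or $j=2$ if
there is none. In either case $|c_{j+1}|\le(1-\beta)H$. If $j=n$, we are done.
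Otherwise rounds $j+1,\ldots,n$ are proper, and \eqref{E:ideal} gives
\[
|c_{j+2}|\le\bigl(1-(1-\kappa)\beta+O(\eps^3)\bigr)H\le(1-\beta/2)H.
\]
Applying \eqref{E:est} with initial values $\xi_{j+1},\xi_{j+2}$, we obtain
$|c_{n+1}|\le(1-\beta/2+O(\eps^3))H\le H$.
\end{proof}

To prove part b), apply Lemma~\ref{L1} with $M=1$ and $r=\lceil\sqrt k\rceil$,
as in the proof of Theorem~\ref{T1}b), so that $K\subset I$ and \eqref{E:K}
holds. Multiply $l$ and $v$ by small positive numbers and apply Lemma~\ref{L4}.
Then $K$ is a section of $S_0(46r+318)$, and $46r+318\le400\sqrt k$.

To prove part c), fix an index $e$ of a nonrecursive recursively enumerable
set. Let the letters increase the counters $\zeta_1,\ldots,\zeta_\nu$, as in the
proof of Theorem~\ref{T2}. Given $h$, we can compute rational data $B_a,v,l$ of
fixed order and of norm at most $1$ such that $lB_wv$ is a positive multiple of
$1-\mathcal D(e,h,\zeta_w)^2$. The matrix provided by Lemma~\ref{L4} belongs to
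$S_0(N)$ exactly when $h$ does not belong to the $e$th set. Theorem~\ref{T4} is
proved.

\begin{thebibliography}{99}

\bibitem{K90} Kozyakin, V.S., Algebraic unsolvability of problem of absolute
stability of desynchronized systems, \emph{Autom. Remote Control}, 1990,
vol.~51, no.~6, pp.~754--759. Corrected version: arXiv:1301.5409.

\bibitem{K03} Kozyakin, V.S., Indefinability in o-minimal structures of finite
sets of matrices whose infinite products converge and are bounded or
unbounded, \emph{Autom. Remote Control}, 2003, vol.~64, no.~9, pp.~1386--1400.

\bibitem{BT} Blondel, V.D. and Tsitsiklis, J.N., The boundedness of all products
of a pair of matrices is undecidable, \emph{Systems Control Lett.}, 2000,
vol.~41, no.~2, pp.~135--140.

\bibitem{BC} Blondel, V.D. and Canterini, V., Undecidable problems for
probabilistic automata of fixed dimension, \emph{Theory Comput. Syst.}, 2003,
vol.~36, no.~3, pp.~231--245.

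\bibitem{SLL} Shevchenko, I.O., Liu, J., and Liu, X., Uniform stability of
continuous-time switched linear systems is undecidable, arXiv:2612.44214.

\bibitem{Mnev} Mn\"ev, N.E., The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties,
\emph{Lecture Notes in Math.}, vol.~1346, Berlin: Springer, 1988, pp.~527--543.

\bibitem{Kechris} Kechris, A.S., \emph{Classical Descriptive Set Theory}, New
York: Springer, 1995.

\bibitem{CM} Chazan, D. and Miranker, W., Chaotic relaxation, \emph{Linear
Algebra Appl.}, 1969, vol.~2, pp.~199--222.

\bibitem{SS} Siegelmann, H.T. and Sontag, E.D., Analog computation via neural
networks, \emph{Theoret. Comput. Sci.}, 1994, vol.~131, pp.~331--360.

\bibitem{Mat} Matiyasevich, Yu.V., \emph{Hilbert's Tenth Problem}, Cambridge,
MA: MIT Press, 1993.

\bibitem{BHHKP} Bell, P., Halava, V., Harju, T., Karhum\"aki, J., and Potapov,
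I., Matrix equations and Hilbert's tenth problem, \emph{Internat. J. Algebra
Comput.}, 2008, vol.~18, pp.~1231--1241.

\end{thebibliography}

\end{document}
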